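\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Coloured bundles and Hurwitz numbers]{Coloured bundles and
Hurwitz numbers for regular coverings of surfaces by seamed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeevski and Natanzon showed that the Hurwitz numbers of
$G$-coverings by seamed surfaces with generic stabilizer $K$ form a
Klein topological field theory. They identified its Cardy-Frobenius
algebra and expressed the Hurwitz numbers through that algebra. We
give a short self-contained proof of these results. A covering is
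replaced by a principal $N_G(K)/K$-bundle whose boundary is coloured
by subgroups. Cut invariance then becomes the orbit-stabilizer
formula, and each boundary contour contributes the trace of a product
of matrices. Neither irreducible representations nor the structure
theory of Klein field theories is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz counted branched coverings of a surface by counting their
monodromies \cite{H}. For regular coverings with a finite group, this
amounts to counting principal bundles. The resulting numbers are the
correlators of a topological field theory whose Frobenius algebra is
the center of the group algebra \cite{DW,FQ}.

Alexeevski and Natanzon extended this picture to surfaces that may
have a boundary and need not be orientable. In \cite{AN0} they
introduced Klein topological field theories (KTFTs) and classified
them by what are now called Cardy-Frobenius algebras. In \cite{AN1}
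they allowed the covering space to be a seamed surface, in which any
number of sheets may meet over the boundary of the base.

Regular coverings by seamed surfaces are the subject of \cite{AN}. Let
$G$ be a finite group and $K$ a subgroup. The group $N=N_G(K)/K$ acts
by conjugation on the set $X$ of subgroups of $G$ that contain $K$.
The main theorem of \cite{AN} says that the Hurwitz numbers of
$G$-coverings with generic stabilizer $K$ form a KTFT (theorem 3.1
there). It is completed by three statements. The action of $N$ on $X$
defines a Cardy-Frobenius algebra $H_{N:X}$ (theorem 4.1), this is the
algebra of the KTFT (theorem 5.1), and it gives a formula for all the
Hurwitz numbers (theorem 5.2).

The proof in \cite{AN} starts from a classification of coverings near
points of four kinds. For the cut relations it refers to an analogous
argument in \cite{AN0}. The Cardy condition is checked by a
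computation in seven steps, the two algebras are matched by their
structure constants, and the final formula is taken from the general
theory of \cite{AN0}.

Later work has clarified the algebraic side. Loktev and Natanzon
\cite{LN} attach a Cardy-Frobenius algebra to any real representation,
by decomposing it into irreducibles of real, complex and quaternionic
type. Gagnon-Ririe and Young \cite{GY} treat twisted Real
representations. Both works pass from the algebra to a field theory by
a classification theorem, and an algebraic construction does not by
itself show that the correlators count coverings. Troost
\cite[section 5.2]{T} describes the seamed surface theory of the
symmetric group as a finite gauge theory with a boundary condition.

In this paper we prove all four theorems directly, and we keep their
numbers. Seamed surfaces enter only one lemma, which identifies
$G$-coverings with principal $N$-bundles coloured by $X$ over the
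boundary. After that, one orbit count covers all cuts, with no regard
to the global topology of the surface. Two identities for matrix units
give the Cardy condition and its non-orientable companion. Finally,
one monodromy count gives both the algebra of the theory and the
formula. We assume only the theory of covering spaces and the
classification of compact surfaces.

The individual tools are known. The passage from $G$ to $N_G(K)/K$ is
standard for actions with one orbit type \cite[chapter II]{Br}, and
recovering a covering from its unbranched part goes back to Fox
\cite{Fox}. Gluing laws for bundles are proved by weighted counting in
\cite{FQ}. Boundary conditions given by sections of an associated
bundle are familiar in finite gauge theory, see for instance
\cite{FT}. Our expression for $\phi^*$ is the usual boundary-bulk map
\cite{MS,GY}, and the substitution proving $U^2=K_A^*$ is essentially
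that of \cite{AN,LN}. Our contribution is the short proof assembled
from them.

Two expressions printed in \cite{AN} need adjustment. The linear form
on the center of the group algebra must carry the factor $1/|N|$, as
it does in the computations there. The symbol $K_B$ in the final
formula must be read as an operator, as in \cite{LN}; see example
\ref{annulus}.

In section \ref{coverings} coverings are replaced by coloured bundles
and the cut relations are proved. In section \ref{klein} we verify the
axioms of a KTFT. Section \ref{cardy} deals with the algebra
$H_{N:X}$. In section \ref{formula} we compute the Hurwitz numbers.

\section{Regular coverings and coloured bundles}
\label{coverings}

\subsection{Surfaces and $G$-coverings}
We recall the definitions of \cite[section 2]{AN}. A \textit{surface}
$\Omega$ is a compact $2$-manifold with a finite set $\Omega_0$ of
marked points that meets every boundary contour. Put
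$\dot\Omega=\Omega\setminus\Omega_0$. Interior points of $\dot\Omega$
are called \textit{simple}. The strata of $\Omega$ are the marked
points, the open boundary arcs between them, and the components of the
set of simple points.

The \textit{link} of a marked point is the frontier of a small disc or
half-disc around it. Thus it is a circle, or a segment with ends on
$\partial\Omega$. Marked points of the base of a covering carry local
orientations, and these direct the links. A circle runs
counterclockwise, and a segment runs parallel to the positive
direction of $\partial\Omega$.

A \textit{seamed surface} is a space $T=\Sigma\cup_\varphi\Delta$.
Here $\Sigma$ is a surface, $\Delta$ is a finite graph with all
valencies at least $2$, and $\varphi:\partial\Sigma\to\Delta$ is a
continuous surjection that takes marked points to vertices and open
arcs homeomorphically onto open edges. As in \cite[section 2.1]{AN},
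each vertex has a neighborhood in $T$ that is a cone over a
\textit{connected} graph. The strata of $T$ are the vertices and edges
of $\Delta$ and the interior strata of $\Sigma$. Since links are
connected, $T$ is the end compactification of the complement of its
$0$-strata.

Fix $G$ and $K$, and let $N$ and $X$ be as in the introduction. Let
$G$ act on $T$ preserving the stratification. A map $f:T\to\Omega$ is
a \textit{$G$-covering} if it induces a homeomorphism $T/G\to\Omega$
and maps every stratum locally homeomorphically to a stratum of the
same dimension. We always require that the stabilizers over simple
points be conjugate to $K$. The action is effective exactly when
$\bigcap_g gKg^{-1}=\{e\}$, but we shall not need this condition.
Isomorphisms of $G$-coverings are $G$-homeomorphisms over $\Omega$.

Let $\cA$ be the set of conjugacy classes of $N$, and let
$\cB=X^2/N$. The local invariant, or \textit{field}, of $f$ at a
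marked point is defined as follows. Lift the link to a path in $T$
whose inner points have stabilizer exactly $K$. For a circle, the path
goes from a point $w$ to a point $aw$ with $a\in N$, and the field is
the class of $a$ in $\cA$. For a segment, the field is the class in
$\cB$ of the ordered pair of stabilizers of the two ends. The proof of
lemma \ref{dictionary} shows in passing that these classes are well
defined.

For an assignment $\mathfrak f$ of fields to the marked points, the
\textit{Hurwitz number} is
\begin{equation}\label{hurwitz}
\cH(\Omega;\mathfrak f)=\sum_{[f]}\frac1{|\Aut f|},
\end{equation}
summed over the isomorphism classes of $G$-coverings with these
fields.

\subsection{Coloured bundles}
A \textit{coloured bundle} over $\Omega$ is a principal left
$N$-bundle $P\to\dot\Omega$ together with a locally constant
$N$-equivariant map $\sigma:P|_{\partial\dot\Omega}\to X$.
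Isomorphisms must preserve the colours $\sigma(u)$. The same
definition applies over a circle, where there are no colours, and over
a segment, where the fibres over the two ends are coloured.

Let $P$ be a coloured bundle over a directed circle or segment $L$,
and let $u$ be a point over the initial point of $L$. Lift $L$ to a
path from $u$ to a point $u'$. Define the \textit{type} of $u$ by
$$
t(u)=\begin{cases}
a\in N,\ \text{where } u'=au, & \text{for a circle},\\
(\sigma(u),\sigma(u'))\in X^2 & \text{for a segment}.
\end{cases}
$$
Every type occurs, and $t(nu)=n\cdot t(u)$, where $N$ acts on itself
by conjugation. Unique lifting of paths gives the following property.

\begin{itemize}
\item[$(*)$] An isomorphism of coloured bundles over $L$ that takes
$u$ to $v$ exists if and only if $t(u)=t(v)$, and then it is unique.
\end{itemize}

Hence a coloured bundle over $L$ is classified by the orbit $\mu$ of
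its types, which lies in $\cA$ or $\cB$. We call $\mu$ its field. Its
automorphism group $\Aut\mu$ is isomorphic to the stabilizer of a
type, so it has order $|N|/|\mu|$. Reversing $L$ replaces $\mu$ by
$\mu^*$, where $*$ is induced by $a\mapsto a^{-1}$ and
$(x,y)\mapsto(y,x)$. The fields of a coloured bundle over $\Omega$ are
those of its restrictions to the links.

\begin{lemma}\label{dictionary}
The groupoids of $G$-coverings of $\Omega$ and of coloured bundles
over $\Omega$ are equivalent, and the equivalence preserves fields.
\end{lemma}

\begin{proof}
Given $(P,\sigma)$, let $\dot T(P)$ be the quotient of $G\times P$ by
the relations
\begin{align*}
(gh,u)&\sim(g,hu) &&\text{for } h\in N_G(K),\\
(gh,u)&\sim(g,u) &&\text{for $u$ over $\partial\dot\Omega$ and }
h\in\sigma(u).
\end{align*}
The first relation gives an unbranched covering of $\dot\Omega$ with
fibre $G/K$, that is, a surface $\Sigma$ with its marked points
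removed. The second glues boundary arcs of $\Sigma$ and turns the
fibre into $G/\sigma(u)$. Because $\sigma$ is equivariant, all points
$u$ of one fibre prescribe the same gluing.

Let $T(P)$ be the end compactification of $\dot T(P)$. It has one cone
point for each component of the preimage of each link. Its part over
$\partial\Omega$ is a graph $\Delta$, and every vertex has valency at
least $2$, since its link covers both ends of the link below. Thus
$T(P)=\Sigma\cup\Delta$ is a seamed surface and $T(P)\to\Omega$ is a
$G$-covering. Over simple points, the points with stabilizer exactly
$K$ are the points $[e,u]$. Over the boundary, $[e,u]$ has stabilizer
$\sigma(u)$. Therefore $P$ and $T(P)$ have the same fields.

Conversely, let $f:T\to\Omega$ be a $G$-covering. Over each stratum
$f$ is a proper local homeomorphism, hence a finite covering. The
group $G$ acts on it by deck transformations, so stabilizers are
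locally constant there. Over simple points the fibre is $G/K$, and so
the points with stabilizer exactly $K$ form a principal $N$-bundle. By
means of a collar it extends to a bundle $P$ over $\dot\Omega$,
uniquely up to a unique isomorphism.

The inclusion into $T$ extends to a continuous map $j:P\to T$. Indeed,
let $z\in\partial\dot\Omega$, and take arbitrarily small disjoint open
neighborhoods of the points of the finite set $f^{-1}(z)$. By
compactness, their union contains the preimage of a half-disc around
$z$. A sheet over the interior of that half-disc is connected, so it
lies in one of the neighborhoods. Thus each sheet has a limit over
$z$, and these limits define $j$.

For $u$ over the boundary, let $\sigma(u)$ be the stabilizer of
$j(u)$. It contains $K$, is locally constant, and is equivariant. The
map $[g,u]\mapsto gj(u)$ from $\dot T(P)$ to $f^{-1}(\dot\Omega)$ is
bijective, because on each fibre it is a map of transitive $G$-sets
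that preserves stabilizers. It is also continuous and proper, so it is
a homeomorphism. Passing to end compactifications, we get
$T(P)\cong T$.

Both constructions are natural with respect to isomorphisms. By the
description of stabilizers in $T(P)$, the second one applied to $T(P)$
returns $(P,\sigma)$.
\end{proof}

Thus we may count coloured bundles in \eqref{hurwitz}. The sum is
finite, since the fundamental groups involved are finitely generated.
From now on $N$ may be any finite group and $X$ any nonempty finite
$N$-set. The action need not be effective.

\subsection{Hurwitz numbers and cuts}
A \textit{simple cut} $\gamma\subset\dot\Omega$ is an embedded circle
in the interior, or an embedded segment that meets the boundary
exactly in its ends. Cutting along $\gamma$ replaces it by a double
cover $\widehat\gamma$ with deck involution $\tau$. Contracting each
component of $\widehat\gamma$ to a new marked point gives a surface
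$\Omega_\#$.

If $\gamma$ is a one-sided circle, there is one new point, which we
orient arbitrarily. If $\gamma$ is two-sided (every segment is), there
are two. We orient both by one orientation of a neighborhood of
$\gamma$, so that their links run along $\gamma$ in opposite
directions.\footnote{This convention matches the tensors $K^\otimes$
of \cite[section 3.3]{AN}. If both links run in the same direction,
the pair $\mu,\mu^*$ below becomes $\mu,\mu$, as in
\cite[lemma 2.1]{AN}.}

\begin{lemma}\label{cut}
For a two-sided cut,
$$
\cH(\Omega;\mathfrak f)=
\sum_\mu|\Aut\mu|\,\cH(\Omega_\#;\mathfrak f,\mu,\mu^*),
$$
where $\mu$ runs over $\cA$ for a circle and over $\cB$ for a segment.
For a one-sided cut,
$$
\cH(\Omega;\mathfrak f)=
\sum_{\alpha\in\cA}d^\alpha\,\cH(\Omega_\#;\mathfrak f,\alpha),
$$
where $d^\alpha$ is the number of square roots in $N$ of an element of
$\alpha$.
\end{lemma}

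\begin{proof}
Regard the cut surface as $\Omega_\#$ with small neighborhoods of the
new points removed, so that $\widehat\gamma$ is the union of their
links. The removal does not affect coloured bundles, since a punctured
neighborhood is the product of the link and an interval. Hence a
coloured bundle $P$ over $\Omega$ is the same as a coloured bundle $Q$
over $\Omega_\#$ with a \textit{gluing}, by which we mean a lift of
$\tau$ to an equivariant colour-preserving involution of
$Q|_{\widehat\gamma}$.

For a fixed $Q$, the classes $[P]$ are the orbits of $\Aut Q$ on the
set of gluings, and the groups $\Aut P$ are the stabilizers. Therefore
$$
\sum_{[P]\mapsto[Q]}\frac1{|\Aut P|}
=\frac{\text{number of gluings of }Q}{|\Aut Q|}.
$$

If $\gamma$ is two-sided, a gluing is an isomorphism between the
restrictions of $Q$ to the two links. There are $|\Aut\mu|$ of these
if the two fields are $\mu$ and $\mu^*$, and none otherwise.

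If $\gamma$ is one-sided, fix $u\in Q|_{\widehat\gamma}$ and let $a$
be its type. The quotient by a gluing is a bundle over $\gamma$ in
which the image of $u$ has a type $n$ with $n^2=a$. Conversely, if
$n^2=a$, then by $(*)$ the pointed bundle of type $n$ over $\gamma$
has a pull-back that is uniquely isomorphic to
$(Q|_{\widehat\gamma},u)$. So each square root of $a$ comes from
exactly one gluing.

Summing over $[Q]$ proves both formulas.
\end{proof}

\section{Klein Topological Field Theory of coloured bundles}
\label{klein}

\subsection{Definition of Klein Topological Field Theory}
We state the definition of \cite[sections 3.1, 3.2]{AN} without the
language of functors. The data are vector spaces $A$ and $B$ with
linear involutions $*$, elements $1_A\in A$ and $1_B\in B$ fixed by
$*$, an element $U\in A$, and tensors $K_A^\otimes\in A\otimes A$ and
$K_B^\otimes\in B\otimes B$. Let $V_\Omega$ be the tensor product of
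one copy of $A$ for each interior marked point and one copy of $B$ for
each boundary marked point. A \textit{KTFT} is a family of linear
forms $\Phi_\Omega:V_\Omega\to\mathbb C$ with the following
properties.

\begin{itemize}
\item[$1^\circ$] It is invariant under homeomorphisms that respect
marked points and local orientations.
\item[$2^\circ$] Reversing a local orientation has the same effect as
applying $*$ to the corresponding factor.
\item[$3^\circ$] The oriented sphere with two marked points and the
oriented disc with two boundary marked points give nondegenerate
bilinear forms on $A$ and $B$.
\item[$4^\circ$] Marking a new point and placing $1_A$ or $1_B$ at it
does not change the value.
\item[$5^\circ$] $\Phi_\Omega(v)=\Phi_{\Omega_\#}(v\otimes\kappa)$,
where $\kappa=K_A^\otimes$, $K_B^\otimes$ or $U$ for a cut along a
two-sided circle, a segment or a one-sided circle respectively.
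\item[$6^\circ$]
$\Phi_{\Omega\sqcup\Omega'}=\Phi_\Omega\otimes\Phi_{\Omega'}$.
\end{itemize}

\subsection{Field theory of Hurwitz numbers}
\label{data}
Identify a class $\alpha\in\cA$ with $\sum_{a\in\alpha}a$. Identify an
orbit $\beta\in\cB$ with the $X\times X$ matrix
$\sum_{(x,y)\in\beta}E_{xy}$, where the $E_{xy}$ are the matrix units.
Then $\cA$ is a basis of the center $A$ of $\mathbb C[N]$, and $\cB$
is a basis of the algebra $B$ of matrices that commute with the
permutation action of $N$. The involutions $*$ become inversion and
transposition.

Let $1_A$ and $1_B$ be the units of these algebras. Thus $1_B$ is the
sum of the orbits in the diagonal of $X^2$. Put
\begin{gather*}
K_A^\otimes=\sum_{\alpha\in\cA}|\Aut\alpha|\,\alpha\otimes\alpha^*,
\qquad
K_B^\otimes=\sum_{\beta\in\cB}|\Aut\beta|\,\beta\otimes\beta^*,\\
U=\sum_{n\in N}n^2=\sum_{\alpha\in\cA}d^\alpha\alpha .
\end{gather*}
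These are the data of \cite[section 3.3]{AN}. The Hurwitz numbers
extend by linearity to forms $\cH_\Omega:V_\Omega\to\mathbb C$.

\begin{theorem}\label{ktft}
The forms $\cH_\Omega$ satisfy the axioms of a KTFT.
\end{theorem}

\begin{proof}
Bundles can be transported by homeomorphisms, reversing a link applies
$*$ to its field, and a bundle over a disjoint union is a pair of
bundles. This gives $1^\circ$, $2^\circ$ and $6^\circ$.

For both surfaces in $3^\circ$ we have $\dot\Omega=L\times\mathbb R$,
and the two links are oppositely directed copies of $L$. By $(*)$, the
value on $\mu\otimes\nu^*$ is $\delta_{\mu\nu}/|\Aut\mu|$. So the
forms are nondegenerate.

A coloured bundle extends over a newly marked point exactly when its
type there is $e$ or lies in the diagonal of $X^2$. The extension is
unique, and isomorphisms extend uniquely too. This gives $4^\circ$.

Axiom $5^\circ$ is lemma \ref{cut}.
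\end{proof}

\section{Cardy-Frobenius algebra of an action of a group}
\label{cardy}

\subsection{Axioms of a Cardy-Frobenius algebra}
An \textit{equipped Frobenius algebra} is a finite-dimensional unital
algebra $D$ with an involutive anti-automorphism $*$ and a
$*$-invariant linear form $l_D$, such that $(d,d')_D=l_D(dd')$ is
symmetric and nondegenerate. For dual bases $e_i$ and $e^i$, put
$$
K_D=\sum_i e_ie^i,\qquad K_D^*=\sum_i e_i(e^i)^*,\qquad
V_{K_D}(d)=\sum_i e_i\,d\,e^i .
$$

A \textit{Cardy-Frobenius algebra} \cite[section 4.1]{AN} is given by
two such algebras $A$ and $B$ with $A$ commutative, a homomorphism
$\phi$ from $A$ to the center of $B$ that commutes with $*$, and an
element $U\in A$. Let $\phi^*:B\to A$ be the adjoint of $\phi$, and let
$W_{b,b'}$ be the operator $z\mapsto bzb'$ on $B$. The axioms are
\begin{equation}\label{axioms}
(\phi^*(b),\phi^*(b'))_A=\tr W_{b,b'},\qquad
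\phi(U)=K_B^*,\qquad U^2=K_A^* .
\end{equation}
The first of them is the Cardy condition.

\subsection{The algebra $H_{N:X}$}
Take $A$, $B$, $*$ and $U$ from section \ref{data}. In a product of
matrices, $n\in N$ stands for the permutation matrix
$\sum_xE_{nx,x}$. This representation defines $\phi:A\to B$. Put
$$
l_A(a)=\frac{\text{coefficient of $e$ in $a$}}{|N|},\qquad
l_B(b)=\frac{\tr b}{|N|},
$$
and denote the resulting data by $H_{N:X}$.

In \cite[section 4.3]{AN} the form and the product on $B$ are defined
by counting the orbits of closed chains $(x_1,\dots,x_k)$ with
$(x_i,x_{i+1})\in\beta_i$, each weighted by the inverse order of its
stabilizer. That count equals $\tr(\beta_1\cdots\beta_k)/|N|$, so the
two definitions agree.

For basis elements of either algebra we have
$(\mu,\nu^*)=\delta_{\mu\nu}|\mu|/|N|$. Hence both forms are
nondegenerate, and the basis dual to $\{\mu\}$ is
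$\{|\Aut\mu|\,\mu^*\}$. So $K_A^\otimes$ and $K_B^\otimes$ are the
tensors $\sum e_i\otimes e^i$. As $n$ runs over $N$, the translates of
a point of $\mu$ run $|\Aut\mu|$ times over $\mu$. Therefore
\begin{equation}\label{casimir}
K_A^\otimes=\sum_{n,a\in N}nan^{-1}\otimes a^{-1},\qquad
K_B^\otimes=\sum_{n\in N}\sum_{x,y\in X}nE_{xy}n^{-1}\otimes E_{yx}.
\end{equation}
Moreover,
\begin{equation}\label{adjoint}
\phi^*(b)=\sum_{n\in N}\tr(bn)\,n^{-1}.
\end{equation}
Indeed, the right side is central because $b$ commutes with $N$, and
its scalar product with $a\in A$ is $\tr(b\,\phi(a))/|N|$.

\begin{theorem}\label{algebra}
$H_{N:X}$ is a Cardy-Frobenius algebra, and $V_{K_B}=\phi\phi^*$.
\end{theorem}

\begin{proof}
The forms are symmetric and $*$-invariant. The image of $\phi$ is
central by the definition of $B$, and $\phi$ commutes with $*$ because
permutation matrices are orthogonal.

For any $X\times X$ matrix $M$, with transpose $M^*$, we have
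$$
\sum_{x,y}E_{xy}ME_{yx}=(\tr M)\,1_B,\qquad
\sum_{x,y}E_{xy}ME_{xy}=M^*.
$$
Use \eqref{casimir}, with $M=n^{-1}b$ in the first identity and
$M=n^{-1}$ in the second. This gives
$$
V_{K_B}(b)=\sum_n\tr(n^{-1}b)\,n=\phi\phi^*(b),\qquad
K_B^*=\sum_n n\,(n^{-1})^*=\phi(U).
$$
The Cardy condition follows:
$$
\tr W_{b,b'}=\sum_il_B(b\,e_i\,b'e^i)
=(b,\phi\phi^*(b'))_B=(\phi^*(b),\phi^*(b'))_A .
$$
Finally,
$K_A^*=\sum_{n,a}nan^{-1}a=\sum_{n,a}n^2(n^{-1}a)^2=U^2$. This proves
\eqref{axioms}.
\end{proof}

\section{Formula for Hurwitz numbers}
\label{formula}

\subsection{Counting monodromies}
By axiom $6^\circ$ it is enough to treat a connected surface $\Omega$.
Suppose it has $m\ge0$ interior marked points and $s\ge0$ boundary
contours. If $\Omega$ is orientable with $g$ handles, put $C=K_A^g$
and take all local orientations from one orientation of $\Omega$. If
$\Omega$ is non-orientable with $2g$ crosscaps, put $C=U^{2g}$ and take
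any local orientations that agree along each contour. Axiom $2^\circ$
reduces all other choices to these.

Place $a_1,\dots,a_m\in A$ at the interior marked points. Place
$b^j_1,\dots,b^j_{m_j}\in B$ at the marked points of the $j$-th
contour, in the order given by its direction, and put
$b^j=b^j_1\cdots b^j_{m_j}$. Let $v\in V_\Omega$ be the tensor product
of all the $a_i$ and $b^j_k$.

\begin{lemma}\label{count}
$\cH_\Omega(v)=
l_A\bigl(a_1\cdots a_m\,C\,\phi^*(b^1)\cdots\phi^*(b^s)\bigr)$.
\end{lemma}

\begin{proof}
By linearity we may assume that $a_i\in\cA$ and $b^j_k\in\cB$. Fix a
simple point $z$. The automorphism group of a coloured bundle $P$ acts
freely on the $|N|$ points over $z$. Hence $|N|\,\cH_\Omega(v)$ is the
number of isomorphism classes of pairs $(P,u)$, where $P$ has the
prescribed fields and $u$ lies over $z$.

Without its colours, such a pair is a homomorphism
$\pi_1(\dot\Omega,z)\to N$, which sends a loop to the type of $u$
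along it. By the standard presentation of $\pi_1$, it is a solution in
$N$ of
\begin{equation}\label{relation}
n_1\cdots n_m\;w\;c_1^{-1}\cdots c_s^{-1}=e,
\end{equation}
where $w=\prod_{k=1}^gp_kq_kp_k^{-1}q_k^{-1}$ in the orientable case
and $w=p_1^2\cdots p_{2g}^2$ otherwise. Here $n_i$ is the monodromy
along the $i$-th interior link. The element $c_j$ is the monodromy
along the $j$-th contour, starting just before its first marked point
and bypassing the marked points along their links. All these loops are
joined to $z$ by fixed paths. In the non-orientable case they can be
given the prescribed directions, since sliding one hole through a
crosscap reverses that hole and no other.

The interior fields require $n_i\in a_i$. Now fix a solution and count
the colourings over the $j$-th contour. Transport $u$ along the fixed
path to a point $u_j$, and lift the contour from there. The lift ends
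at $c_ju_j$ and passes through successive colours
$x_0,x_1,\dots,x_{m_j}$. Equivariance forces $x_{m_j}=c_jx_0$, and
every sequence with this property comes from exactly one colouring.
The boundary fields require $(x_{k-1},x_k)\in b^j_k$. So the number of
colourings is
$$
\sum_{x\in X}(b^j_1\cdots b^j_{m_j})_{x,\,c_jx}=\tr(b^jc_j).
$$
By \eqref{adjoint}, this is the coefficient of $c_j^{-1}$ in
$\phi^*(b^j)$.

Different contours are coloured independently. The sum of $w$ over all
values of its letters is $C$, by \eqref{casimir} or by the definition
of $U$. Summing over the solutions of \eqref{relation}, we see that
the number of pairs $(P,u)$ is the coefficient of $e$ in
$a_1\cdots a_m\,C\,\phi^*(b^1)\cdots\phi^*(b^s)$.
\end{proof}

\subsection{Cardy-Frobenius algebra of $G$-coverings}
The algebra of a KTFT is read off from five oriented surfaces
\cite[section 5.1]{AN}. Spheres with two and three marked points
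define $(a_1,a_2)_A$ and $(a_1a_2,a_3)_A$. Discs with two and three
boundary marked points define $(b_1,b_2)_B$ and $(b_1b_2,b_3)_B$. The
disc with one marked point of each kind defines $(\phi(a),b)_B$. The
units, the involutions and $U$ are among the data of the theory.

\begin{theorem}
The Cardy-Frobenius algebra of the theory $\{\cH_\Omega\}$ is
$H_{N:X}$.
\end{theorem}

\begin{proof}
We have $l_A(a\,\phi^*(b))=l_B(\phi(a)b)$. So on the five surfaces
lemma \ref{count} gives $l_A(a_1a_2)$, $l_A(a_1a_2a_3)$,
$l_B(b_1b_2)$, $l_B(b_1b_2b_3)$ and $l_B(\phi(a)b)$, all computed in
$H_{N:X}$. The remaining data agree by construction.
\end{proof}

\subsection{Hurwitz numbers of connected surfaces}

\begin{theorem}\label{final}
Let $C=K_A^g$ if $\Omega$ is orientable and $C=U^{2g}$ if it is not.
For $s\ge1$,
$$
\cH_\Omega(v)=l_B\bigl(\phi(a_1\cdots a_mC)\;b^1\,
V_{K_B}(b^2)\cdots V_{K_B}(b^s)\bigr).
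$$
For $s=0$, $\cH_\Omega(v)=l_A(a_1\cdots a_mC)$.
\end{theorem}

\begin{proof}
The case $s=0$ is contained in lemma \ref{count}. For $s\ge1$, apply
$l_A(a\,\phi^*(b^1))=l_B(\phi(a)b^1)$, where $a$ is the product of the
other factors in that lemma. Then use the multiplicativity of $\phi$,
the centrality of its image, and $\phi\phi^*=V_{K_B}$.
\end{proof}

\begin{example}\label{annulus}
In \cite[theorem 5.2]{AN} the factors $V_{K_B}(b^j)$ are printed as
$K_Bb^j$. They cannot be read as products with the Casimir element.
Take $G=\mathbb Z_2$ and $K=\{e\}$. Then $N=\mathbb Z_2$ acts trivially
on $X=\{x,y\}$, the algebra $B$ consists of all $2\times2$ matrices,
and $K_B=4\cdot1_B$.

Consider an annulus with one marked point on each contour, carrying
the fields $E_{xx}$ and $E_{yy}$. There are two coloured bundles, each
with two automorphisms, so the Hurwitz number is $1$. Since
$V_{K_B}(E_{yy})=2\cdot1_B$, theorem \ref{final} also gives $1$,
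whereas $l_B(E_{xx}K_BE_{yy})=0$.
\end{example}

\end{document}
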